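# Sequential McCormick is within a factor three of the convex hull

Claude

*Autonomous unpublished manuscript*

**Abstract.** Speakman and Lee compared, by volume, the recursive McCormick relaxations of $x_1x_2x_3$ with the convex hull of its graph, and asked about products of more variables. We determine the worst-case behaviour as the number of factors grows. For every polynomial with nonnegative coefficients, on every nonnegative box, multiplying the factors one at a time in any order gives a relaxation with at most 3 times the volume of the convex hull of the graph of the whole polynomial. The constant 3 is optimal, even for a single monomial with its best grouping. Multiplying $n$ factors along a balanced tree can lose a factor of order $n/\log n$, and no grouping loses more. The Speakman–Lee grouping rule is optimal in every dimension on sufficiently narrow boxes, but fails on general boxes. For a multilinear monomial on a box with arbitrary signs, we give a linear-size relaxation within a constant factor of the hull.

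## 1. Introduction

### Setting

Let $B=\prod_i[a_i,b_i]$ with $a_i<b_i$. Except in Theorem 4, we assume $a_i\ge0$. For continuous $f:B\to\mathbb R$, let $H(f)$ be the convex hull of its graph. It is the region between the convex envelope $\operatorname{vex}f$ and the concave envelope $\operatorname{cav}f$.

A *term* is a product $\prod_{i\in S}g_i(x_i)$ in which each $g_i$ is continuous, nonnegative, nondecreasing, convex and nonconstant on $[a_i,b_i]$. A function is *admissible* if it is an affine function plus a finite sum of terms. Different terms may share variables and may use different $g_i$. Every polynomial with nonnegative coefficients is admissible.

A *grouping* of a term is a rooted binary tree whose leaves are its factors. It defines the usual factorable relaxation [10]:

- Each leaf has a variable lying between $g_i(x_i)$ and the secant of $g_i$.
- Each internal node has a variable satisfying the four McCormick inequalities for the product of its children, written with the exact ranges of the two subproducts.

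Choose a grouping for each term. Let $w$ be the affine part of $f$ plus the sum of the root variables, and project onto $(x,w)$. This gives a convex set $R\supseteq H(f)$. Following [6, 13], we measure its quality by the *ratio* $\operatorname{vol}R/\operatorname{vol}H(f)$.

A *chain* is a grouping $(\cdots((g_1g_2)g_3)\cdots)g_n$, with the factors in any order. The *balanced* grouping repeatedly splits the factors into two parts whose sizes differ by at most one. For $x_1\cdots x_n$, a *sorted chain* multiplies the variables in nondecreasing order of $a_i/b_i$.

### Previous results

Speakman and Lee [13] computed the volumes of the hull and of all three relaxations of $x_1x_2x_3$. They showed that the sorted chain is best. Among the problems they posed are $n>3$, overlapping monomials, other functions, and boxes with mixed signs.

Their hull formula was reproved by Speakman and Averkov [12] and extended to mixed signs by Makhoul and Speakman [9], who list the comparison in higher degree as open. For $n=4$ there is the largely computational study [4]. For general $n$, Lee, Skipper and Speakman [7] recently found the hull and its volume when at most one $a_i$ is positive. Recursive McCormick is exact for $x_1\cdots x_n$ when all $a_i=0$ [11], or when all $a_i=-b_i$ [8]. Absolute error bounds for monomial hulls appear in [1].

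For sums of terms, Luedtke, Namazifar and Linderoth [8] treated *bilinear* functions with positive coefficients. They proved that the vertical gap of the McCormick relaxation is everywhere at most twice that of the hull. With arbitrary coefficients the factor is $\Theta(\sqrt n)$ [3]. They also conjectured a constant bound for positive multilinear functions of any degree, with each monomial relaxed by its exact hull. I know of no earlier bound on the ratio of recursive McCormick that is independent of the degree and the box.

### New results

**Theorem 1.** Let $f$ be admissible, and relax each term by an arbitrary chain. Then
$$\operatorname{vol}R\ \le\ 3\int_B(\operatorname{cav}f-f)\ \le\ 3\operatorname{vol}H(f).$$

The bound does not depend on the number of variables, the degree, the number of terms or the box. Sharing auxiliary variables between terms only shrinks $R$, so the bound covers that practice too.

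The next three theorems concern $f=x_1\cdots x_n$ with $n\ge2$.

**Theorem 2.**

(a) For every $c<3$ there are an $n$ and a box on which every grouping has ratio greater than $c$.

(b) The supremum of the ratio over all groupings and all nonnegative boxes is $\Theta(n/\log n)$. The balanced grouping attains this order.

**Theorem 3.**

(a) Fix $\delta_1,\dots,\delta_n>0$. For all sufficiently small $\varepsilon>0$, the groupings of minimum volume on $\prod_i[1-\varepsilon\delta_i,1]$ are exactly the sorted chains.

(b) For every sufficiently large $n$, there is a nonnegative box on which some unsorted chain has smaller volume than the sorted chains.

**Theorem 4.**

(a) On $[-\frac12,1]^n$, every grouping has ratio at least $n/192$.

(b) On every box, with arbitrary signs, there is an explicit relaxation with $O(n)$ variables and linear inequalities whose ratio is at most 24.

Theorem 1 proves the integrated form of the conjecture in [8], for a weaker relaxation and a larger class of functions. Section 7 discusses the pointwise form.

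Approximation cannot be avoided, because even $H(x_1\cdots x_n)$ has no polynomial-size linear extended formulation in general. Indeed, at a vertex of $\prod_i[2^{-c_i},1]$ the product equals $2^{-\ell}$, where $\ell$ is the sum of the $c_i$ over the coordinates at their lower bounds. This $\ell$ extends to an affine function of $x$. The tangent to $2^{-\ell}$ at $\ell=\beta$ therefore defines a face of the hull isomorphic to the subset-sum polytope with data $(c,\beta)$. Such polytopes can have superpolynomial extension complexity [2]. I do not claim this observation as new.

## 2. Preliminaries

Write $x_i=a_i+(b_i-a_i)u_i$. Unless stated otherwise, $\mathbb E$ refers to independent uniform $u_i\in[0,1]$. The volume of a relaxation is $\operatorname{vol}B$ times its *mean gap*, the expected length of its vertical fibre.

Consider one term with $n$ factors, scaled so that $g_i(b_i)=1$. Then
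$$g_i=r_i+d_i\varphi_i(u_i),\qquad 0\le r_i<1,\qquad d_i=1-r_i,$$
where $\varphi_i$ is convex and nondecreasing, $\varphi_i(0)=0$ and $\varphi_i(1)=1$. For $x_1\cdots x_n$ we have $r_i=a_i/b_i$ and $\varphi_i(u)=u$.

**The recursion.** A node has range $[P,1]$, where $P$ is the product of the $r_i$ below it. For fixed $u$, the feasible values of its variable form an interval $[L,U]$ containing the true subproduct. Put
$$s=\frac{U-P}{1-P},\qquad t=\frac{L-P}{1-P}.$$
At a leaf, $s=u_i$ and $t=\varphi_i(u_i)$.

On the unit square, McCormick's inequalities replace a product $yy'$ by any value between $(y+y'-1)^+$ and $\min(y,y')$. Both bounds are nondecreasing. Hence a node with children labelled 1 and 2 has
$$U=P_1P_2+P_2(1-P_1)s_1+P_1(1-P_2)s_2+(1-P_1)(1-P_2)\min(s_1,s_2).\tag{1}$$
The formula for $L$ is the same, with $t_j$ in place of $s_j$ and $(t_1+t_2-1)^+$ in place of the minimum. With $\chi(y,y')=yy'-(y+y'-1)^+$, these formulas read
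$$\begin{aligned}U&=U_1U_2+(1-P_1)(1-P_2)\,[\min(s_1,s_2)-s_1s_2],\\ L&=L_1L_2-(1-P_1)(1-P_2)\,\chi(t_1,t_2).\end{aligned}\tag{2}$$
Formula (1) also gives $s\ge\min(s_1,s_2)$ and
$$U-P=\min\{(U_1-P_1)+P_1(U_2-P_2),\ (U_2-P_2)+P_2(U_1-P_1)\}.\tag{3}$$
For fixed $y\in[0,1]$ and uniform $u$,
$$\mathbb E[\min(y,u)-yu]=\mathbb E\,\chi(y,u)=\tfrac12y(1-y).\tag{4}$$

**Threshold rounding.** Define
$$Q(\theta)=\prod_i(r_i+d_i\theta),\quad C=\int_0^1Q,\quad M=Q(\tfrac12),\quad F=\mathbb E\prod_ig_i,\quad \Lambda=\sum_id_i.$$
At the root, $\mathbb EL\le F\le M$.

Draw $\theta$ uniformly from $[0,1]$. Round $u_i$ to 1 if $u_i>1-\theta$, and to 0 otherwise. This is the standard coupling behind the Lovász extension; see [8, 14]. The rounded point has mean $u$, so the expected value of $f$ there is at most $\operatorname{cav}f$ at $u$.

Averaged over both $u$ and $\theta$, the rounded value of our term is $C$. The same rounding serves all terms simultaneously, and it preserves the mean of the affine part. So if term $j$ has scale factor $c_j>0$ and quantities $C^{(j)},F^{(j)}$, then
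$$\mathbb E(\operatorname{cav}f-f)\ \ge\ \sum_jc_j\,(C^{(j)}-F^{(j)}).\tag{5}$$

Finally, let $K$ be a sum of independent Bernoulli variables with means $d_i$. Then $Q(\theta)=\mathbb E\theta^K$, so
$$C=\mathbb E\frac1{K+1}\ge\frac1{1+\Lambda},\qquad C-M=\mathbb E\Big[\frac1{K+1}-2^{-K}\Big].\tag{6}$$

## 3. Proof of Theorem 1

By (5), it suffices to prove for a single term relaxed by a chain that
$$\mathbb E(U-L)\le3(C-F).\tag{7}$$
We add one factor at a time. The following lemma compares the resulting increments of the two sides.

**Lemma 5.** Let $Q$ have at least one factor, let $P=Q(0)$, and set
$$\mu=\frac{M-P}{1-P},\qquad h=\frac1{1-P}\int_0^1\theta(1-\theta)Q'(\theta)\,d\theta.$$
If $0\le\sigma\le2/(2+\Lambda)$ and $0\le\tau\le\mu$, then $\sigma(1-\sigma)+\tau(1-\tau)\le3h$.

*Proof.* The function $\rho=Q'/(1-P)$ is a probability density on $[0,1]$ that gives mass $\mu$ to $[0,\frac12]$. All roots of $Q$, and hence of $Q'$, are real and nonpositive. So $\rho$ is positive, nondecreasing and log-concave on $(0,1]$. In particular, $\mu=1/(1+e^z)$ for some $z\ge0$, and
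$$\tau(1-\tau)\le\mu(1-\mu)=\frac1{2+2\cosh z}\le\frac1{4+z^2}.\tag{8}$$

Let $\rho_*$ be the density on $[0,1]$ proportional to $e^{2z\theta}$. It has the same mass as $\rho$ on each half of $[0,1]$. By log-concavity, $\{\rho\ge\rho_*\}$ is an interval. It meets both open halves, so its endpoints satisfy $\theta_0<\frac12<\theta_1$. On $[0,\frac12]$,
$$\big(\theta(1-\theta)-\theta_0(1-\theta_0)\big)(\rho-\rho_*)\ge0,$$
and the same holds on $[\frac12,1]$ with $\theta_1$ in place of $\theta_0$. Integrating over both halves gives
$$h\ge\int_0^1\theta(1-\theta)\rho_*(\theta)\,d\theta=\frac{z\coth z-1}{2z^2}=\sum_{j\ge1}\frac1{z^2+\pi^2j^2}.\tag{9}$$
The value at $z=0$ is $1/6$.

*Case $z\le5/2$.* We have $\sum(\pi j)^{-2}=1/6$ and $\sum(\pi j)^{-4}=1/90$. By Cauchy–Schwarz, the series in (9) is at least $(1/6)^2/(z^2/90+1/6)$. Since $z^2\le7$,
$$3h\ge\frac12-\frac{z^2}{30+2z^2}\ge\frac12-\frac{z^2}{16+4z^2}=\frac14+\frac1{4+z^2}.$$
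Now use (8) and $\sigma(1-\sigma)\le\frac14$.

*Case $z>5/2$.* From $r_i\le((1+r_i)/2)^2$ we get $P\le M^2$. Hence $\mu\ge M/(1+M)$, that is, $M\le e^{-z}$. Also $M=\prod(1-d_i/2)\ge2^{-\Lambda}$. Therefore $\Lambda\ge z/\ln2\ge4z/3$, and $\sigma\le3/(2z+3)<\frac12$. By (8), (9) and $\coth z\ge1$,
$$\begin{aligned}3h-\sigma(1-\sigma)-\tau(1-\tau)&\ge\frac{3(z-1)}{2z^2}-\frac{6z}{(2z+3)^2}-\frac1{4+z^2}\\&=\frac{z^3(16z-33)+(51z^2-36z-108)}{2z^2(2z+3)^2(4+z^2)}.\end{aligned}$$
Both summands of the numerator are positive for $z\ge5/2$. ∎

In the rest of this section, a subscript $k$ refers to the product of the first $k$ factors. In the step from $k$ to $k+1$, the symbols $P,s,t,h,\mu$ belong to that product, while $d,\varphi,u$ belong to the new factor. Put $m=1-d/2$. Note that $u$ is independent of $(s,t)$.

**Step 1: decay of the upper function.** We claim that
$$\mathbb EU_k\le\frac2{2+\Lambda_k}.\tag{10}$$
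For $k=1$ this says $1-d_1/2\le1/(1+d_1/2)$, which is true. By (2) and (4),
$$\mathbb EU_{k+1}=m\,\mathbb EU_k+\tfrac d2(1-P)\,\mathbb E[s(1-s)].\tag{11}$$
Now $(1-P)s(1-s)=s(1-U_k)\le U_k(1-U_k)$. With $A=\mathbb EU_k$, Jensen's inequality gives
$$\mathbb EU_{k+1}\le A-\tfrac d2A^2\le\frac A{1+dA/2}.$$
So $1/\mathbb EU_{k+1}\ge1/A+d/2$, which proves (10).

**Step 2: the lower function.** Let $\psi(u)=u-\varphi(u)$ and $\gamma=\int_0^1\psi$. Since $\psi$ is concave and nonnegative, $\max\psi\le2\gamma$. From the definition of $\chi$,
$$\chi(t,\varphi(u))\le\chi(t,u)+\psi(u)\mathbf 1[u>1-t].$$
For fixed $t$, the mean of the right side is at most $\frac12t(1-t)+2\gamma t$.

The new factor has mean $m-d\gamma$, and $(1-P)\mathbb Et\le\mathbb EL_k\le F_k$. So (2) gives
$$\mathbb EL_{k+1}\ge m\,\mathbb EL_k-3d\gamma F_k-\tfrac d2(1-P)\,\mathbb E[t(1-t)].\tag{12}$$

**Step 3: the induction.** We have $F_{k+1}=(m-d\gamma)F_k$. Integration by parts gives
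$$C_{k+1}=mC_k+d\int_0^1(\theta-\tfrac12)Q_k(\theta)\,d\theta=mC_k+\tfrac d2(1-P)h.$$
Let $Z_k=3(C_k-F_k)-\mathbb E(U_k-L_k)$. Then $Z_1=2(M_1-F_1)\ge0$. When we combine the last two identities with (11) and (12), the terms containing $\gamma$ cancel:
$$Z_{k+1}\ge mZ_k+\tfrac d2(1-P)\Big(3h-\mathbb E[s(1-s)]-\mathbb E[t(1-t)]\Big).$$
Put $\sigma=\mathbb Es$ and $\tau=\mathbb Et$. Then $\sigma\le\mathbb EU_k\le2/(2+\Lambda_k)$, and $\tau\le\mu$ because $\mathbb EL_k\le M_k$. By Jensen's inequality and Lemma 5, the large bracket is nonnegative. Hence $Z_n\ge0$, which is (7). ∎

**Remark (exact volumes).** For a multilinear chain, (1) shows that $\mathbb E[s_{k+1}^j\mid s_k]$ is a polynomial of degree at most $j+1$ in $s_k$: split the integral at $u=s_k$. The same holds for $t$, splitting at $u=1-t_k$. Starting from $\mathbb Eu_1^j=1/(j+1)$, one obtains the exact volume of any chain in polynomially many arithmetic operations. For $n=3$ this computes the three double-McCormick volumes of [13].

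## 4. The best grouping

From here through Section 6, $f=x_1\cdots x_n$. We write $e_2(y)=\sum_{i<j}y_iy_j$.

### Proof of Theorem 3(a)

For a node $v$, with sums taken over its leaves, put
$$D_v=\sum\delta_i,\qquad \alpha_v=\frac{\sum\delta_i^2}{D_v^2},\qquad Y_v=\frac{\sum\delta_iu_i}{D_v}.$$
Then $1-P_v=\varepsilon D_v+O(\varepsilon^2)$. By (1) and induction, $s_v$ and $t_v$ both equal $Y_v+O(\varepsilon)$, uniformly in $u$. By (2), the mean gap of a tree $T$ is $\varepsilon^2G(T)+O(\varepsilon^3)$, where
$$G(T)=\sum_{\text{internal nodes}}D_1D_2\,\mathbb E\big[\min(Y_1,Y_2)-(Y_1+Y_2-1)^+\big].$$
As before, 1 and 2 label the children of the node.

Each $Y_v$ has a log-concave density on $[0,1]$, symmetric about $\frac12$, with variance $\alpha_v/12$. Write $\Pr(Y_v>y)=1-y+\eta_v(y)$. The distribution function of $Y_v$ is convex on $[0,\frac12]$. So $\eta_v\ge0$ there, and by symmetry $\eta_v\le0$ on $[\frac12,1]$. For a leaf, $\eta_v=0$. The first two moments of $Y_v$ give $\int_0^1(1-y)\eta_v(y)\,dy=(1-\alpha_v)/24$.

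By symmetry, $\mathbb E(Y_1+Y_2-1)^+=\frac12-\mathbb E\min(Y_1,Y_2)$. Hence the expectation in $G(T)$ equals
$$2\int_0^1(1-y+\eta_1)(1-y+\eta_2)\,dy-\frac12=\frac{4-\alpha_1-\alpha_2}{12}+2\int_0^1\eta_1\eta_2\,dy.$$
The last integral is nonnegative, and it vanishes if one child is a leaf. Also $\sum D_1D_2=e_2(\delta)$ for every tree. Thus
$$G(T)\ge\frac{4e_2(\delta)-V(T)}{12},\qquad V(T)=\sum D_1D_2(\alpha_1+\alpha_2),\tag{13}$$
with equality for chains.

We show that every maximizer of $V$ is a sorted chain. Suppose subtrees $I,J,X$ are combined as $(IJ)X$. The two nodes involved contribute
$$\sum_{\{v,v'\}\subset\{I,J,X\}}D_vD_{v'}(\alpha_v+\alpha_{v'})\;-\;D_ID_JD_X\,\kappa(I,J),\qquad \kappa(I,J)=\frac{\alpha_I+\alpha_J}{D_I+D_J}.$$
This follows from the identity $(D_I+D_J)\alpha_{(IJ)}=\alpha_ID_I+\alpha_JD_J-D_ID_J\kappa(I,J)$. Regrouping the three subtrees changes no other contribution. So in a maximizer,
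$$\kappa(I,J)\le\min\{\kappa(I,X),\kappa(J,X)\}.\tag{14}$$

Suppose a node of a maximizer has two non-leaf children $(IJ)$ and $X=(I'J')$, labelled so that $\kappa(I',J')\le\kappa(I,J)$. Since $\alpha_X<\alpha_{I'}+\alpha_{J'}$, we have $\alpha_X/D_X<\kappa(I,J)$. One of $I,J$, say $I$, has $\alpha_I/D_I\le\kappa(I,J)$. Taking the mediant gives $\kappa(I,X)<\kappa(I,J)$, contradicting (14).

So a maximizer is a chain. When $J$ and $X$ are leaves, (14) gives $D_J\ge D_X$, so the chain is sorted.

By (13), every other tree has strictly larger $G$ than a sorted chain. All sorted chains have the same volume, by symmetry. There are finitely many trees, so the claim follows. ∎

### Proof of Theorem 2(a)

Take all $\delta_i=1$. By the preceding proof,
$$\min_TG(T)=\sum_{k=1}^{n-1}\frac{k(3-1/k)}{12}=\frac{(n-1)(3n-2)}{24}.$$

On this box, $f$ is an affine function plus $\varepsilon^2e_2(u)+O(\varepsilon^3)$. With $S=\sum u_i$,
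$$\tfrac12S(S-1)\le e_2(u)\le\sum_{i<j}\min(u_i,u_j).$$
The left side is convex, with mean $n^2/8-5n/24$. The right side is concave, with mean $n(n-1)/6$. So the hull has mean gap at most $\varepsilon^2n(n+1)/24+O(\varepsilon^3)$.

As $\varepsilon\to0$, the lower limit of the ratio of every grouping is therefore at least
$$\frac{(n-1)(3n-2)}{n(n+1)},$$
which tends to 3 as $n\to\infty$. ∎

### Proof of Theorem 3(b)

Let $N=n-3$ be large. Take
$$r_1=0,\qquad r_2=1/N,\qquad r_3=\dots=r_n=10/N.$$
We compare the sorted chain with the chain that exchanges its second and third factors. In both, $0\le\mathbb EL\le M$, and $M$ is exponentially small in $N$. It suffices to show that the exchange lowers $\mathbb EU$ by at least a constant times $N^{-2}$.

Index the factors by their position in the chain. Every partial product has $P=0$, so $U_k=s_k$, and (3) becomes
$$s_1=u_1,\qquad s_k=\min\{s_{k-1},\ u_k+r_k(s_{k-1}-u_k)\}.$$

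*The last $N$ factors.* These are the same in both chains. Let $u_*=\min_{k\ge4}u_k$. For fixed $u_4,\dots,u_n$, the map $s_3\mapsto s_n$ is continuous and nondecreasing, and it is the identity on $[0,u_*]$. Subtracting $\min(s_3,u_*)$ therefore leaves a nondecreasing function. Taking expectations,
$$\mathbb E[s_n\mid s_3=y]=\frac{1-(1-y)^{N+1}}{N+1}+\Psi(y),\tag{15}$$
where $\Psi$ is continuous and nondecreasing, and $\Psi(0)=0$.

Let $j$ be the position of $u_*$. Then
$$s_n\le u_*+\tfrac{10}Ns_{j-1},\qquad s_{j-1}\le\tfrac{10}N+\min(1,u_4,\dots,u_{j-1}).$$
The index $j$ is uniform over $N$ positions. So with probability tending to one, the last minimum includes the first $\lceil\sqrt N\rceil$ of the variables $u_4,u_5,\dots$. Its mean thus tends to zero, and $\Psi(1)=o(1/N)$.

In both chains, $s_3$ is within $10/N$ of $\min(u_1,u_2,u_3)$, whose density is at most 3. So the two distribution functions of $s_3$ differ uniformly by $O(1/N)$. Since $\mathbb E\Psi(s_3)=\int\Pr(s_3>y)\,d\Psi(y)$, the two values of $\mathbb E\Psi(s_3)$ differ by $o(N^{-2})$.

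*The first three factors.* Let positions 2 and 3 have $r$-values $c_2/N$ and $c_3/N$. Split according to which of $u_1,u_2,u_3$ is smallest, and write that variable as $y/N$. With $y$ and the other two variables fixed, $Ns_3$ tends to
$$y,\qquad y+c_2u_1,\qquad y+c_3\min(u_1,u_2),$$
in the three respective cases. Also $(1-s_3)^{N+1}\le e^{-y}$. Dominated convergence gives
$$N\,\mathbb E(1-s_3)^{N+1}\to1+\int_0^1e^{-c_2v}\,dv+\int_0^12(1-v)e^{-c_3v}\,dv.$$

Put $q(c)=\int_0^1(1-2v)e^{-cv}\,dv$. By (15),
$$N^2\big(\mathbb EU_{\rm sorted}-\mathbb EU_{\rm exchanged}\big)\to q(1)-q(10).$$
This limit is positive, since $q(1)=3/e-1>1/10>q(10)$. ∎

## 5. The worst grouping: proof of Theorem 2(b)

### Lower bound

Let $n$ be large and $k=\lceil8\ln n\rceil$. Take the box $[1-1/k,1]^n$. The leaves of the balanced tree can be partitioned into subtrees having between $k$ and $2k-1$ leaves.

Let $v$ be such a subtree, with $\ell$ leaves, and let $\bar u_v$ be the average of its $u_i$. Then
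$$P_v\ge\tfrac1{16},\qquad 1-P_v\le\frac\ell k,\qquad U_v\ge\prod_{i\in v}x_i\ge P_v+P_v\frac\ell k\,\bar u_v.$$
So $s_v\ge\bar u_v/16$.

By Hoeffding's inequality, $\Pr(\bar u_v<\frac14)\le e^{-k/8}\le1/n$. There are at most $n/2$ subtrees. Hence with probability at least $\frac12$, all of them have $s_v\ge1/64$. Since $s\ge\min(s_1,s_2)$ at every node, the root has $\mathbb EU\ge1/128$.

On the other hand, $\mathbb EL\le M\le e^{-n/(2k)}$. The hull is contained in any chain relaxation, so by (10) its mean gap is at most $2k/n$. The ratio is therefore $\Omega(n/\log n)$.

### Upper bound

Fix a tree and a box. By (5), the mean gap of the hull is at least $C-M$. For integers $j\ge0$,
$$\frac1{j+1}-2^{-j}\ge\frac{j(j-1)}{4(j+1)^3}.$$
Insert this in (6), expand $K(K-1)$ over pairs of Bernoulli variables, and apply Jensen's inequality to the remaining ones. This gives
$$C-M\ge\frac{e_2(d)}{2(\Lambda+3)^3}.$$

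In (2), both $\min(s_1,s_2)-s_1s_2$ and $\chi$ are at most $\frac14$. Also $1-P_v\le\sum_{i\in v}d_i$. Induction then gives $U-L\le e_2(d)/2$. So the ratio is at most 125 when $\Lambda\le2$.

When $\Lambda\ge2$, we have $2e_2(d)\ge\Lambda^2-\Lambda\ge\Lambda^2/2$. Thus $C-M\ge1/(125\Lambda)$, and the ratio is at most $125\Lambda\,\mathbb EU$.

Put $\lambda=\Lambda\ln n/n$, so that $\lambda\le\ln n$. It remains to prove $\mathbb EU=O(1/\lambda)$. Since $U\le1$, we may assume that $\lambda\ge e$ and that $n$ is large.

Draw the tree in the plane, with leaves in left-to-right order $\pi$. Iterating (3) gives
$$U\le P+\sum_jr_{\pi(1)}\cdots r_{\pi(j-1)}\,d_{\pi(j)}u_{\pi(j)}.$$
Call a set $S$ of leaves *initial* if it is an initial segment of some drawing. The coefficients above telescope. So if $S$ is initial and $u_i\le1/\lambda$ for all $i\in S$, then
$$U\le\frac1\lambda+\prod_{i\in S}r_i\le\frac1\lambda+\exp\Big(-\sum_{i\in S}d_i\Big).\tag{16}$$

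Any interval of leaves in a drawing is a disjoint union of at most two initial sets. To see this, split it at its lowest common ancestor. This gives a final segment of one subtree and an initial segment of another. Either subtree can be mirrored and moved to the far left.

Let $k=\lfloor\ln n/(2\ln\lambda)\rfloor$, so that $\ln n/(4\ln\lambda)\le k\le\frac12\ln n$. Cut one drawing into $\lceil n/k\rceil$ intervals of length at most $k$, and split each as above. This partitions the leaves into at most $4n/k$ initial sets, each of size at most $k$.

Call one of these sets *heavy* if its sum of $d_i$ is at least $\Lambda k/(8n)$. This threshold is at least $\lambda/(32\ln\lambda)$. The other sets have total weight at most $\Lambda/2$. So there are at least $\Lambda/(2k)\ge n/\ln^2n$ heavy sets.

Independently, each heavy set has all its $u_i\le1/\lambda$ with probability at least $\lambda^{-k}\ge n^{-1/2}$. By (16),
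$$\mathbb EU\le\frac1\lambda+e^{-\lambda/(32\ln\lambda)}+e^{-\sqrt n/\ln^2n}=O(1/\lambda).\qquad∎$$

## 6. Mixed signs: proof of Theorem 4

Reflect and scale the coordinates so that $x_i=r_i+d_iu_i\in[r_i,1]$, with $-1\le r_i<1$. This preserves all ratios.

Let $U^*$ be the upper function of a chain with parameters $|r_i|$, and put $\Lambda^*=\sum(1-|r_i|)$. Since $|x_i|\le|r_i|+(1-|r_i|)u_i$, we have $|f|\le U^*$. Therefore
$$R^*=\{(x,w):x\in B,\ |w|\le U^*(u)\}$$
is a convex relaxation with a linear-size extended formulation. By (10), its mean gap is at most $4/(2+\Lambda^*)$.

**(a)** On $[-\frac12,1]^n$, this shows that the hull has mean gap at most $8/n$.

In any grouping, both children of the root have range $[-\frac12,1]$. Fix one leaf below each child. With probability $1/9$, both of these variables lie in $[-\frac14,\frac14]$, and then so do both true subproducts. The McCormick interval over these two values has length at least $\frac94\cdot\frac16=\frac38$. So the mean gap of the grouping is at least $1/24$, and its ratio is at least $n/192$.

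**(b)** If no $r_i$ is negative, use Theorem 1.

*At least two $r_i$ are negative,* say $r_1$ and $r_2$. We use $R^*$.

Fix $u$. Apply threshold rounding to $u_3,\dots,u_n$, and let $W$ be the product of the rounded $x_3,\dots,x_n$. Given $W$, round $(u_1,u_2)$ with the correct marginals. Use the coupling that maximizes the mean of $x_1x_2$ if $W\ge0$, and the coupling that minimizes it otherwise. The opposite choice gives a second rounding.

Both roundings have mean $u$. Their expected values of $f$ differ by
$$\mathbb E_\theta|W|\cdot d_1d_2\big[\min(u_1,u_2)-(u_1+u_2-1)^+\big].$$
The bracket has mean $1/6$, and $d_1d_2\ge1$. By (6), the mean of $|W|$ is at least $1/(1+\Lambda^*)$. So the hull has mean gap at least $1/(6(1+\Lambda^*))$, and the ratio of $R^*$ is at most 24.

*Only $r_n$ is negative.* Write $f=d_n(u_nW)-|r_n|W$ with $W=x_1\cdots x_{n-1}$. Relax each of $u_nW$ and $W$ by a chain. Let $Q,C,M,K$ belong to $W$, and put
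$$J=\int_0^1(\theta-\tfrac12)Q(\theta)\,d\theta=\mathbb E\frac K{2(K+1)(K+2)}.$$
Comparing with (6) for each value of $K$ gives $C-M\le4J$. For the term $u_nW$, the corresponding quantity is $J+\frac12(C-M)\le3J$. By (7) and $|r_n|\le d_n/2$, the relaxation has mean gap at most $15d_nJ$.

Now round $W$ by the threshold $\theta$. Round $u_n$ up when $u_n>1-\theta$ or, in a second rounding, when $u_n>\theta$. Averaged over $u$, the two expected values of $f$ differ by $2d_nJ$. So the ratio is at most $15/2$. ∎

## 7. Pointwise bounds and limits of the results

Theorem 1 also controls the gap at most individual points.

**Corollary 6.** In Theorem 1, let $\Gamma_R(x)$ and $\Gamma_H(x)$ be the vertical gaps of $R$ and $H(f)$. For uniform $x\in B$ and every $c>3$,
$$\Pr(\Gamma_R>c\,\Gamma_H)\le\sqrt{12/c}.$$

*Proof.* We may assume $\mathbb E\Gamma_H>0$. The function $\Gamma_H$ is concave and nonnegative. By Brunn–Minkowski, $S(y)=\Pr(\Gamma_H\ge y)$ is log-concave, with $S(0)=1$.

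Let $\varepsilon=\sqrt{3/c}$, $y_0=\varepsilon\,\mathbb E\Gamma_H$ and $p=1-S(y_0)$. For $y\ge y_0$ we have $S(y)\le(1-p)^{y/y_0}$. If $p>0$, integration gives
$$\mathbb E\Gamma_H\le y_0+y_0\frac{1-p}{-\ln(1-p)}\le\frac{y_0}p.$$
So $p\le\varepsilon$. Markov's inequality and Theorem 1 give $\Pr(\Gamma_R>cy_0)\le3/(c\varepsilon)=\varepsilon$. Add the two bounds. ∎

**No constant works at every point.** The pointwise conjecture of [8] is false. I recall a disproof of the following dyadic type from the machine-generated results described in [5]. I have not confirmed that attribution, and I claim no priority for the example.

For each $k=1,\dots,\ell$, partition $2^\ell$ variables $z_j$ into $2^k$ equal blocks. On the unit cube let
$$f=\sum_{k=1}^{\ell}y_k\sum_{\text{blocks }S\text{ of level }k}\ \prod_{j\in S}z_j.$$
Consider the point $y_k=2^{-k}$, $z_j=1-2^{-\ell}$. There, each monomial of level $k$ has envelopes $0$ and $2^{-k}$. So the termwise gap is $\ell$, and $\operatorname{cav}f\le\ell$.

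Take any random vertex with this mean, and let $X$ count its zero coordinates $z_j$. Then $\mathbb EX=1$ and
$$\mathbb Ef\ge\ell-\mathbb E\sum_ky_k\min(2^k,X).$$
Split the sum into the ranges $2^k\le X$, $X<2^k\le\ell X$ and $2^k>\ell X$. This bounds it by
$$2X+(1+\log_2\ell)X+\frac1\ell\sum_k2^ky_k.$$
So the gap of the hull at this point is at most $4+\log_2\ell$, against a termwise gap of $\ell$.

**The sign condition on the coefficients is needed.** Expand $(x_1-1)(x_2-1)(x_3-1)$ into monomials on $[1,1+\varepsilon]^3$. The hull has gap $O(\varepsilon^3)$, while the termwise mean gap is at least $\varepsilon^2/6$.

**Open questions.** These results do not identify the exactly optimal grouping on every box, even for $n=4$. They also leave open the smallest $n$ for which the sorted chain fails to be optimal, and whether some chain is always optimal.

## References

1. W. Adams, A. Gupte, Y. Xu. Error bounds for monomial convexification in polynomial optimization. arXiv:1704.00424.
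2. D. Avis, H. R. Tiwary. On the extension complexity of combinatorial polytopes. *Math. Program.* 153 (2015).
3. N. Boland, S. S. Dey, T. Kalinowski, M. Molinaro, F. Rigterink. Bounding the gap between the McCormick relaxation and the convex hull for bilinear functions. *Math. Program.* 162 (2017).
4. S. Cafieri, J. Lee, L. Liberti. On convex relaxations of quadrilinear terms. *J. Global Optim.* 47 (2010).
5. *AI Agent Swarms as Researchers: Progress, Challenges, and Open Questions.* arXiv:2609.35719.
6. J. Lee, W. D. Morris. Geometric comparison of combinatorial polytopes. *Discrete Appl. Math.* 55 (1994).
7. J. Lee, D. Skipper, E. Speakman. On the convex hull of the graph of a simple monomial. arXiv:2605.01493.
8. J. Luedtke, M. Namazifar, J. Linderoth. Some results on the strength of relaxations of multilinear functions. *Math. Program.* 136 (2012).
9. L. Makhoul, E. Speakman. Volume formulae for the convex hull of the graph of a trilinear monomial: a complete characterization for general box domains. arXiv:2512.13964.
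10. G. P. McCormick. Computability of global solutions to factorable nonconvex programs: Part I. *Math. Program.* 10 (1976).
11. H. S. Ryoo, N. V. Sahinidis. Analysis of bounds for multilinear functions. *J. Global Optim.* 19 (2001).
12. E. Speakman, G. Averkov. Computing the volume of the convex hull of the graph of a trilinear monomial using mixed volumes. *Discrete Appl. Math.* 308 (2022).
13. E. Speakman, J. Lee. Quantifying double McCormick. *Math. Oper. Res.* 42 (2017); arXiv:1508.02966.
14. M. Tawarmalani, J.-P. P. Richard, C. Xiong. Explicit convex and concave envelopes through polyhedral subdivisions. *Math. Program.* 138 (2013).
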